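\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\bigskip}

\title{The Radon--Riesz property for distortion energies via the inequality of the means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Yao gave conditions under which a weakly convergent sequence of
planar Sobolev mappings converges strongly once its energies
\[ \int_\Omega \Phi_j^p(|Df_j(z)|,J(z,f_j))\,dz \]
tend to the energy of the limit. We give a short elementary proof. A single
supporting plane shows that the gap in a three-term arithmetic--geometric mean
inequality tends to zero, and this makes the energy densities and the Jacobians
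converge together. The Jacobians in fact converge strongly in $L^1_{\loc}$.
\end{abstract}

\section{Introduction}
In extremal problems for mappings of finite distortion, compactness usually
gives only weak convergence of a minimising sequence. To pass to the limit in a
nonlinear quantity, such as a Beltrami coefficient or a Hopf differential, one
needs strong convergence. Martin and Yao \cite[Theorem 1]{MY} found a general
criterion for this, and the purpose of this note is to simplify its proof.

Their argument applies a lower semicontinuity lemma to three families of
integrands, introduces an auxiliary exponent, identifies two weak limits, and
uses the Radon--Riesz theorem in three Lebesgue spaces. Here these steps are
replaced by the integration of one pointwise inequality and the expansion of a
square. Nothing is quoted beyond textbook real analysis.

The idea of playing the convexity of $\Phi y^s$ against the concavity of $y^s$
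is taken from \cite{MY}. Deducing strong convergence from strict convexity and
convergence of energies is a classical method, see Reshetnyak \cite{Re},
Visintin \cite{Vi} and Balder \cite{Ba}. Martin and Yao have recently used a
convexity-defect argument of this kind for particular densities which become
convex when a multiple of the Jacobian is added \cite{MYWP}. What we add is the
explicit defect (\ref{G}) below, which handles their general theorem, where the
integrands vary and are not assumed strictly convex.

\subsection{Distortion and polyconvex integrands}
Let $|\cdot|$ denote the operator norm of a matrix and $\|\cdot\|$ the
Hilbert--Schmidt norm. Where the Jacobian $J(z,f)$ is positive, the distortion
of $f$ is $K(z,f)=|Df(z)|^2/J(z,f)$. It is obtained by substituting
$(|Df|,J(z,f))$ in the convex function $x^2/y$, and is polyconvex in the sense
of Ball \cite{Ball}. The usual way to exploit this is to integrate a supporting
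plane over sets where its coefficients are bounded, see
\cite[Theorem 12.2]{AIMO}, and we shall do so once.

By an \emph{integrand} we mean a function $\Phi:[0,\infty)^2\to[0,\infty]$ which
is finite for $y>0$. Infinite values on $y=0$ are allowed so as to include
$x^2/y$, and $\Phi y^s$ is taken to be infinite wherever $\Phi$ is. All
Jacobians are nonnegative, as they must be for the energies to be defined. The
Beltrami coefficient is $\mu_f=f_{\bar z}/f_z$, with $\mu_f=0$ where $f_z=0$.

\subsection{The Radon--Riesz property}
In $L^p$, $1<p<\infty$, weak convergence and convergence of norms together imply
strong convergence. The theorem of Martin and Yao is an analogue of this
Radon--Riesz property for energies.

\begin{theorem}\label{main}
Let $\Omega\subset\IC$ be a domain and $1<p,q<\infty$. Assume that
$f_j\rightharpoonup f$ in $W^{1,q}_{\loc}(\Omega)$, that
$J(z,f_j)\rightharpoonup J(z,f)$ in $L^1_{\loc}(\Omega)$, and that $J(z,f)>0$
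a.e. Let $\Phi_j,\Phi$ be integrands, put
\[ u_j=\Phi_j(|Df_j|,J(z,f_j)),\qquad u=\Phi(|Df|,J(z,f)), \]
and assume the following, with the provisos {\rm(a)--(c)} below.
\begin{enumerate}
\item The $u_j$ are bounded in $L^p(\Omega)$, and
$\int_\Omega u_j^p\to\int_\Omega u^p$.
\item $\Phi_j(x,y)\uparrow\Phi(x,y)$ for almost every $(x,y)$.
\item Each $\Phi_j$ is convex. For almost every $z$ it has finite partial
derivatives at $(|Df(z)|,J(z,f))$, and $(\Phi_j)_x\geq0$ there.
\item For some $s\in(0,1-\frac1p)$, all the functions $\Phi_j(x,y)y^s$ are convex.
\item If $u_j\to u$ and $J(z,f_j)\to J(z,f)$ a.e., then $|Df_j|\to|Df|$ a.e.
\end{enumerate}
Then along a subsequence we have, strongly and almost everywhere,
\begin{itemize}
\item $u_j\to u$ in $L^p(\Omega)$,
\item $f_j\to f$ in $W^{1,r}_{\loc}(\Omega)$ for $0<r<q$,
\item $J(z,f_j)\to J(z,f)$ in $L^r_{\loc}(\Omega)$ for $0<r\leq1$,
\item $\mu_{f_j}\to\mu_f$ in $L^r_{\loc}(\Omega)$ for $0<r<\infty$.
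\end{itemize}
\end{theorem}

The endpoint $r=1$ for the Jacobians is not part of the statement in \cite{MY}.
The three provisos are left unstated there, but the proof given there uses each
of them.
\begin{itemize}
\item[(a)] $\Phi=\lim\Phi_j$ at every point of the open quadrant, that is,
$\Phi$ has not been altered on a null set. This is used for Fatou's lemma in
\cite[Lemma 3]{MY}.
\item[(b)] Condition 5 also holds along subsequences. In \cite{MY} it is applied
after a subsequence has been extracted.
\item[(c)] $u>0$ a.e. In \cite{MY} this factor is cancelled from
$u_jJ(z,f_j)^s\to uJ(z,f)^s$.
\end{itemize}
We show in \S\ref{examples} that the statement is false if any one of them is
simply omitted. One may instead read Condition 5 as a property of the
integrands, valid for every sequence of mappings. With that reading we prove the
theorem without assuming (b) or (c), see \S\ref{zeros}.

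The same argument gives the weighted version, compare \cite[Theorem 2]{MY}.

\begin{theorem}\label{weighted}
Let $\eta_j,\eta\in L^\infty_{\loc}(\Omega)$ be positive a.e., with
$\eta_j\to\eta$ locally uniformly. Theorem \ref{main} remains true if
Condition 1 is replaced by
$\int_\Omega u_j^p\eta_j\to\int_\Omega u^p\eta<\infty$, and the first conclusion
by $\eta_j^{1/p}u_j\to\eta^{1/p}u$ in $L^p(\Omega)$.
\end{theorem}

\section{Proof of Theorems \ref{main} and \ref{weighted}}\label{proofs}
Write $J_j=J(z,f_j)$ and $J=J(z,f)$. The restriction on $s$ in Condition 4 says
exactly that $\frac1p$, $s$ and $1-\frac1p-s$ are positive weights with sum $1$.

\begin{lemma}\label{means}
For $a,t\geq0$,
\[ g(a,t):=\frac{a^p-1}{p}+s(t-1)+1-at^s\geq0. \]
If $g(a_j,t_j)\to0$, then $a_j\to1$ and $t_j\to1$.
\end{lemma}
\begin{proof}
With the above weights, $g$ is the arithmetic mean of $a^p,t,1$ minus their
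geometric mean. So $g\geq0$, with equality only at $(1,1)$. Since
$at^s\leq(a^p+t)^{1/p+s}$ and $\frac1p+s<1$, we have $g\to\infty$ as
$a^p+t\to\infty$. Hence the sequence $(a_j,t_j)$ is bounded, and by continuity
its only limit point is $(1,1)$.
\end{proof}

Now define
\begin{equation}\label{G}
G_j=\frac{u_j^p-u^p}{p}+su^p\,\frac{J_j-J}{J}
+u^{p-1}\Big(u-u_j\,(J_j/J)^s\Big).
\end{equation}
Then $G_j=u^p\,g(u_j/u,J_j/J)$ where $u>0$, and $G_j=u_j^p/p$ where $u=0$. In
particular $G_j\geq0$. The next lemma does not use Condition 5, (b) or (c).

\begin{lemma}\label{gap}
$G_j\to0$ in measure on every compact set $C\subset\Omega$.
\end{lemma}
\begin{proof}
Since $|Df|^2\geq J>0$, the point $P=(|Df(z)|,J(z))$ lies in the open quadrant
for almost every $z$. In that quadrant the convex functions $\Phi_k$ are
continuous, so they are nondecreasing in $k$ at every point. By (a),
$v_k:=\Phi_k(P)\uparrow u$ a.e.

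Fix $k$. For almost every $z$, the convex function $\Phi_k(x,y)(y/J(z))^s$ has
at $P$ the value $v_k$ and finite partial derivatives $\alpha(z)\geq0$ and
$\beta(z)$. These are measurable in $z$, and they are the slopes of its
supporting plane at $P$. For $j\geq k$ this plane lies below the convex function
$\Phi_j(x,y)(y/J(z))^s$ in the open quadrant, and so by convexity on the
boundary too. Thus
\[ u_j\,(J_j/J)^s\geq v_k+\alpha\,(|Df_j|-|Df|)+\beta\,(J_j-J). \]
Substituting in (\ref{G}) gives
\begin{equation}\label{key}
0\leq G_j\leq\frac{u_j^p-u^p}{p}+u^{p-1}(u-v_k)-A\,(|Df_j|-|Df|)+B\,(J_j-J),
\end{equation}
where $A=\alpha u^{p-1}\geq0$ and $B=su^p/J-\beta u^{p-1}$ do not depend on $j$.

Let $E\Subset\Omega$ be a measurable set on which $A$ and $B$ are bounded. Then
\begin{gather*}
\limsup_{j\to\infty}\int_E(u_j^p-u^p)\leq\int_{\Omega\setminus E}u^p,\\
\liminf_{j\to\infty}\int_EA\,(|Df_j|-|Df|)\geq0,\qquad
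\lim_{j\to\infty}\int_EB\,(J_j-J)=0.
\end{gather*}
These follow, in order, from Condition 1, from weak lower semicontinuity of the
continuous seminorm $M\mapsto\int_EA|M|$ on $L^q(E)$, and from
$J_j\rightharpoonup J$. Integrating (\ref{key}) over $E$, we obtain
\[
\limsup_{j\to\infty}\int_C\min\{G_j,1\}\leq|C\setminus E|
+\frac1p\int_{\Omega\setminus E}u^p+\int_\Omega u^{p-1}(u-v_k).
\]
Let $E$ increase to almost all of $\Omega$, and then let $k\to\infty$. As
$u\in L^p(\Omega)$, the right side tends to $0$ by dominated convergence.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Pass to a subsequence along which $G_j\to0$ a.e. Since $u>0$, Lemma \ref{means}
gives
\begin{equation}\label{ae}
u_j\to u\quad\mbox{and}\quad J_j\to J\quad\mbox{a.e.}
\end{equation}
By Condition 5, $|Df_j|\to|Df|>0$ a.e. The singular values of a nonzero
$2\times2$ matrix $M$ are $|M|$ and $|\det M|/|M|$, so also
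$\|Df_j\|\to\|Df\|$ a.e. Hence almost all of $\Omega$ is exhausted by sets
$E\Subset\Omega$ on which $\sup_j\|Df_j\|$ is bounded. On each of them, bounded
convergence and weak convergence give
\[
\int_E\|Df_j-Df\|^2=\int_E\big(\|Df_j\|^2-\|Df\|^2\big)
-2\int_E\langle Df,Df_j-Df\rangle\to0.
\]
So $Df_j\to Df$ locally in measure, while $f_j\to f$ in $L^q_{\loc}$ by
Rellich's theorem. Along a further subsequence both converge almost everywhere.

The strong convergences now follow. As $Df_j$ is bounded in $L^q_{\loc}$,
Vitali's theorem gives $Df_j\to Df$ in $L^r_{\loc}$ for $r<q$. As
$|\mu_{f_j}|\leq1$ and $|f_z|^2\geq J>0$, we have $\mu_{f_j}\to\mu_f$ a.e.\ and
in every $L^r_{\loc}$, $r<\infty$. Finally, recall Scheff\'e's lemma: if
$0\leq w_j\to w$ a.e.\ and $\int w_j\to\int w<\infty$, then
\[ \int|w_j-w|=\int(w_j-w)+2\int(w-w_j)_+\to0. \]
For $w_j=J_j$ on compact sets this gives $J_j\to J$ in $L^1_{\loc}$, and so in
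$L^r_{\loc}$ for $r\leq1$. For $w_j=u_j^p$ it gives $u_j\to u$ in $L^p(\Omega)$,
because $|u_j-u|^p\leq|u_j^p-u^p|$.\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{weighted}.}
In Lemma \ref{gap}, require also that $1/\eta$ be bounded on $E$. Then
$\eta_j/\eta\to1$ uniformly on $E$, so
$\limsup_j\int_Eu_j^p\eta\leq\int_\Omega u^p\eta$. Integrating (\ref{key})
against $\eta$ now shows that $\eta G_j\to0$ locally in measure. The rest is
unchanged, except that Scheff\'e's lemma is applied to
$u_j^p\eta_j$.\hfill$\Box$

\bigskip

Both proofs also apply when the energies are formed with $\|Df\|$ in place of
$|Df|$. The step involving singular values is then not needed.

\section{Applications and examples}
Nothing in this section is used in the proofs above.

\subsection{Mean distortion}
For $0<\gamma\leq1$ let $\Phi_j=\Phi=x^2y^{-\gamma}$, extended by $0$ at the
origin and by $\infty$ on the rest of $y=0$. This function is convex, since
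$\Phi_{xx}>0$ and its Hessian determinant is
$2\gamma(1-\gamma)x^2y^{-2\gamma-2}\geq0$. Thus Condition 4 holds whenever
$0<s<\min\{\gamma,1-\frac1p\}$. Conditions 2, 3 and 5 and (a)--(c) are
immediate. The choices $\gamma=1$ and $\gamma=1-\frac1p$ give the energies
\[ \int_\Omega K^p(z,f)\,dz\qquad\mbox{and}\qquad
\int_\Omega K^p(z,f)J(z,f)\,dz \]
of the $L^p$ mean distortion problem and its inverse problem. For the
consequences in Teichm\"uller theory we refer to \cite[\S\S3--4]{MY}.

\subsection{Necessity of the provisos}\label{examples}
Let $\Omega$ be the unit square $(0,1)^2$, $\xi={\rm Re}\,z$, $f(z)=z$, $p=q=2$
and $s=\frac14$.

First take $f_j=z+\frac1{2j}\sin j\xi$. Then
$J_j=1+\frac12\cos j\xi\rightharpoonup1$ and $\int_\Omega J_j^2\to\frac98$, so no
subsequence of $J_j$ tends to $J$ a.e. Hence the conclusion of
Theorem \ref{main} fails, while Condition 5 holds vacuously along every
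subsequence. With $\Phi_j=\Phi=0$, all hypotheses except (c) hold. With
$\Phi_j=y$, and $\Phi=y$ apart from the single value $\Phi(1,1)=\sqrt{9/8}$, all
hypotheses except (a) hold.

Next take $\Phi_j=\Phi=y$, let $I_j$ enumerate the dyadic subintervals of
$[0,1)$, and put
\[ f_j=z+\int_0^\xi\chi_{I_j}(t)\,dt+\frac ij\sin j\xi. \]
Then $J_j=1+\chi_{I_j}(\xi)$ tends to $1$ in $L^2(\Omega)$ but at no point. So
Condition 5 holds vacuously for the full sequence, and all hypotheses except (b)
hold. The conclusion fails, since one entry of $Df_j$ is $\cos j\xi$.

\subsection{Integrands with zeros}\label{zeros}
If Condition 5 is required of all sequences of mappings, or only of all linear
ones, it gives the following for nonnegative numbers with $y_j\leq x_j^2$ and
$0<y\leq x^2$:
\begin{equation}\label{five}
\Phi_j(x_j,y_j)\to\Phi(x,y)\ \mbox{ and }\ y_j\to y
\quad\Longrightarrow\quad x_j\to x.
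\end{equation}
This allows $u$ to vanish, as the example $\Phi_j=\Phi=(x^2/y-1)_+$ shows.

\begin{proposition}
If {\rm(\ref{five})} holds, then {\rm(b)} and {\rm(c)} may be omitted from
Theorem \ref{main}.
\end{proposition}
\begin{proof}
Putting $(x_j,y_j)=(x,y)$ at the omitted indices shows that (\ref{five}) passes
to subsequences, so (b) holds. By Lemma \ref{gap} we may assume $G_j\to0$ a.e.
Then (\ref{ae}) holds off $Z=\{u=0\}$, and $u_j^p=pG_j\to0$ a.e.\ on $Z$. It is
enough to prove that $J_j\to J$ locally in measure on $Z$. Then (\ref{ae}) holds
along a subsequence, and the proof in \S\ref{proofs} makes no further use of (c).

Constant sequences in (\ref{five}) show that $\Phi(\cdot,y)$ is injective on
$[\sqrt y,\infty)$ for $y>0$. It is continuous there by convexity, so it is
strictly monotone. Being nonnegative, it has no zero with $x>\sqrt y$.

For almost every $z\in Z$ we now argue as follows. Put $P=(|Df|,J)$ and
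$P_j=(|Df_j|,J_j)$, and let $Q$ be a finite limit point of $P_j$. For
$0<\lambda<1$ and $j\geq k$,
\[ \Phi_k(\lambda P_j+(1-\lambda)P)\leq\Phi_j(\lambda P_j+(1-\lambda)P)
\leq\lambda u_j\to0. \]
So every $\Phi_k$, and hence $\Phi$, vanishes at $\lambda Q+(1-\lambda)P$. These
points therefore lie in $\{x\leq\sqrt y\}$, and so does $Q$.

It follows that $d_j=|Df_j|-\sqrt{J_j}\geq0$ satisfies
$d_j\chi_{\{|Df_j|\leq N\}}\to0$ a.e.\ on $Z$ for every $N$. Let $E\subset Z$ be
measurable, with $E\Subset\Omega$ and $J$ bounded on $E$. Then
$\limsup_j\int_Ed_j\leq N^{1-q}\sup_j\int_E|Df_j|^q$ for every $N$, so
$\int_Ed_j\to0$. By weak convergence, as in Lemma \ref{gap},
\begin{align*}
\limsup_{j\to\infty}\int_E\big(\sqrt{J_j}-\sqrt J\big)^2
&=\limsup_{j\to\infty}\int_E\big(J_j+J-2\sqrt J\,|Df_j|\big)\\
&\leq2\int_E\big(J-\sqrt J\,|Df|\big)\leq0.
\end{align*}
Such sets $E$ exhaust almost all of $Z$, which completes the proof.
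\end{proof}

\end{document}
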